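\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\CE{{\cal E}}\def\CS{{\cal S}}\def\CP{{\cal P}}\def\CD{{\cal D}}
\def\CC{{\cal C}}\def\CK{{\cal K}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\l{\lambda}\def\vt{\vartheta}
\def\Prob{{\rm Pr}}\def\erfc{{\rm erfc}}

\title{\bf Counting All Perturbative Quarter BPS States\\ in Little String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We count the quarter BPS states of any number of free strings, with total momentum $P$ and winding $W$, in the double scaled background of $k$ NS5-branes on $\mathbb{T}^4\times S^1$. The entropy is obtained to within $3\log(PW)+O(1)$, uniformly in all three charges and for all ADE types. The known expression $2\pi\sqrt{(2-1/k)PW}$ is its leading term if and only if $\min(P,W)/k\to\infty$. For comparable charges it is replaced by a strictly larger function, which has a second order transition between a gas of short strings and a phase with one long string. We find the asymptotic degeneracy, with its prefactor, in both phases, and compare with three-charge black holes.
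\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the BPS spectrum of $k$ type II NS5-branes on $\mathbb{T}^4\times S^1$, in the sector with momentum $P$ and fundamental string winding $W$ on the circle. For coincident fivebranes this sector contains a three-charge black hole \cite{SV,GKRS}, with entropy
\begin{align}
S_{\rm BH}=2\pi\sqrt{kPW}\ .\label{SBH}
\end{align}
For separated fivebranes there is a weakly coupled description, Double Scaled Little String Theory (DSLST) \cite{GK}. Giveon, Harvey, Kutasov and Lee \cite{GHKL} computed its elliptic genus and estimated the growth of the coefficients. They obtained
\begin{align}
S_{\rm string}=2\pi\sqrt{\g PW}\ ,\qquad \g\equiv2-\frac1k\ ,\label{Sstr}
\end{align}
and attributed the disagreement with (\ref{SBH}) to the existence of distinct fivebrane vacua.

The estimate (\ref{Sstr}) has three limitations. It gives only the exponent, it holds $k$ fixed, and it puts all the charge on one string. The last two matter when $k$, $P$ and $W$ grow together, as they usually do in black hole physics.

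We will remove all three. Let $\Omega(P,W)$ be the number of BPS states of any number of free strings, and $Z(\a,\b)=\sum\Omega(P,W)e^{-\a P-\b W}$. This is an explicit infinite product. Define
\begin{align}
\CS(P,W)=\min_{\a,\b>0,\ \a\b\ge\pi^2\g}\big[\a P+\b W+\log Z(\a,\b)\big]\ .\label{Sdef}
\end{align}
Our main result is that, for a constant $c>0$ that depends on none of the charges,
\begin{align}
\frac{c}{(PW)^{3}}\,e^{\CS(P,W)}\ \le\ \Omega(P,W)\ \le\ e^{\CS(P,W)}
\qquad\text{for all } k\ge2,\ \ P,W\ge1\ .\label{main}
\end{align}

For $P\ge\max(k,W)$ this gives
\begin{align}
\log\Omega=2\pi\sqrt{\big(\g W+2(k-1)\big)P}+O\big(k\log(2P/k)\big)\ .
\end{align}
We will see that (\ref{Sstr}) is the leading entropy exactly when $\min(P,W)/k\to\infty$. When $k,P,W$ are comparable, the entropy exceeds (\ref{Sstr}) by a finite fraction and has a second order phase transition. On each side of the transition we determine $\Omega$ up to a factor that tends to one. The disagreement with the black hole survives these corrections, since
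\begin{align}
\frac{\log\Omega}{S_{\rm BH}}=\frac{\sqrt{2k-1}}{k}+O\big(\min(P,W)^{-1/2}\big)\label{ratio}
\end{align}
uniformly in $k$. The counting applies equally to the theories of type D and E.

The key ingredient is the single string formula (\ref{single}), whose relative error is uniform in $k$. To reach it we derive a closed form for the elliptic genus. This also proves an identity that was proposed in \cite{GHKL} on numerical grounds.

Several lines of earlier work are relevant. The genus and its mock modularity were studied in \cite{ES,Troost,AT,CH}, and the weight two forms in our closed formula appear in \cite{HMN}. At fixed $k$, coefficients of such forms can be treated by the circle method of \cite{BM,FR}; what we need is uniformity in $k$. Our $Z$ is an unsigned analog of the product of \cite{DMVV}. That one long string can dominate a Hagedorn gas is an old idea \cite{Frautschi,DJT}, and related transitions occur in symmetric products \cite{Keller,Moult}. Ensembles of strings and waves on separated fivebranes have been analyzed with effective actions in \cite{MZ,Martinec}; see also \cite{FM}. We borrow two probabilistic tools, the conditioning of independent occupation numbers \cite{Fristedt} and the principle of a single big jump \cite{DDS}. We are not aware of an earlier count that is uniform in the three charges.

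We start by specifying the states to be counted.

\section{BPS Strings in the Double Scaling Limit}

\subsection{Single strings}

Fivebranes placed at equal intervals on a circle are described by the worldsheet theory \cite{GK}
\begin{align}
\mathbb{R}_t\times S^1\times\mathbb{T}^4\times
\left(\frac{SL(2,\mathbb{R})_k}{U(1)}\times\frac{SU(2)_k}{U(1)}\right)\Big/\mathbb{Z}_k\ .\label{bg}
\end{align}
The minimal model may be of any ADE type with Coxeter number $k$ \cite{OV}. We denote the rank by $r$, so that $k/4\le r<k$. Ordinary fivebranes correspond to type A, with $r=k-1$.

Let $\CE(\tau,z)$ be the discrete part of the elliptic genus of the last factor in (\ref{bg}), and set $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$. As in \cite{GHKL}, $\CE(\tau,\frac12)$ counts states without signs. Indeed, the right-moving ground states of the two cosets have R-charges of modulus $\le\frac12$ and $<\frac12$. The orbifold makes their sum an integer, so the sum is zero, and $(-1)^F$ is the parity of the left-moving charge.

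A BPS string with momentum $p$ and winding $w$ has left-moving level $N=pw$. Including the oscillators and the sixteen ground states of $\mathbb{T}^4$, its degeneracy $D(N)$ is given by
\begin{align}
B(q)\equiv\sum_{N\ge0}D(N)q^N=16\,\CP(q)^4\,\CE(\tau,\tfrac12)\ ,\qquad
\CP(q)=\prod_{n\ge1}\frac{1+q^n}{1-q^n}\ .\label{Bdef}
\end{align}
Half of these states are spacetime bosons. Since $\CE(\tau,\frac12)=r+\cdots$ has nonnegative coefficients, $D(N)\ge D(0)=16r$.

\subsection{Many strings}

A state of several free strings is BPS when each of them saturates the same bound. This requires $p,w\ge0$ and no right-moving momentum on $\mathbb{T}^4$. We take a generic torus, so that the strings then carry no $\mathbb{T}^4$ charge. Scattering states lie above the bound. Therefore
\begin{align}
Z(\a,\b)=\prod_{\substack{p,w\ge0\\(p,w)\neq(0,0)}}
\left(\frac{1+e^{-\a p-\b w}}{1-e^{-\a p-\b w}}\right)^{D(pw)/2}\ .\label{Zdef}
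\end{align}
The modes with $p=w=0$ label the ground state of the fivebranes and are held fixed. The string coupling is sent to zero before the charges are made large.

Equations (\ref{Bdef}), (\ref{Zdef}) and the coset genera quoted in section 3.1 are our only physical input.

Below, $C$, $c$ and implied constants are positive and independent of $k$, the ADE type and the charges, unless stated otherwise. The notation $f\asymp g$ means $cg\le f\le Cg$. A condition in square brackets stands for one if it is true and zero if not.

\section{Closed Form of the Elliptic Genus}

\subsection{Cigar and minimal model}

It is convenient to use
\begin{align}
\vt(z)=\frac{i\vt_1(\tau,z)}{\eta^3}=(y^{1/2}-y^{-1/2})\prod_{n\ge1}\frac{(1-yq^n)(1-y^{-1}q^n)}{(1-q^n)^2}\ ,
\end{align}
which satisfies $\vt(z+a\tau+b)=(-1)^{a+b}q^{-a^2/2}y^{-a}\vt(z)$ for integers $a,b$. The genus is \cite{GHKL,KYY}
\begin{align}
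\CE(\tau,z)=\frac1k\sum_{a,b=0}^{k-1}q^{a^2}y^{2a}\,\CE_{\rm cig}(z+a\tau+b)\,\CE_{\rm min}(z+a\tau+b)\ .\label{orb}
\end{align}
Merging the two summation indices in the cigar formula of \cite{GHKL} into one, we have
\begin{align}
\CE_{\rm cig}=\vt\,\CC\ ,\qquad
\CC(z)=\sum_{n\in\mathbb{Z}}y^{n/k}\,\frac{(yq^n)^{\lceil n/k\rceil}}{1-yq^n}\ .
\end{align}

For type A, $\CE_{\rm min}=\vt(z-z/k)/\vt(z/k)$ \cite{Witten}. It is a sum of $k-1$ Ramond ground state characters, and the $l$-th one contains only the powers $y^{1/2-l/k+\mathbb{Z}}$. For a general type one keeps the characters for which $l$ is a Coxeter exponent \cite{KYY}. Let $\chi(n)$ be the multiplicity of $n$ mod $k$ as an exponent. Then $\chi(0)=0$, $\chi(-n)=\chi(n)\le2$ and $\sum_{n=1}^{k-1}\chi(n)=r$.

Kronecker's identity \cite{Zagier} states that
\begin{align}
\frac{\vt(z+v)}{\vt(z)\vt(v)}=-\sum_{n\in\mathbb{Z}}\frac{e^{2\pi inv}}{1-yq^n}\ ,\qquad 0<{\rm Im}\,v<{\rm Im}\,\tau\ .
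\end{align}
Setting $v=-z/k$ and sorting the terms by their fractional power of $y$ gives, for every type,
\begin{align}
\CE_{\rm min}=\vt\,\CK\ ,\qquad
\CK(z)=\sum_{n\in\mathbb{Z}}\frac{\chi(n)\,y^{-n/k}}{1-yq^n}\qquad\big(1<|y|<|q|^{-k}\big)\ .\label{Kdef}
\end{align}

\subsection{The orbifold sum}

Under $z\to z+k\tau$, the functions $\CC$ and $\CK$ are multiplied by $q^{-k}y^{-2}$ and $q^ky^2$. The first follows by shifting $n$, the second from the theta quotient. Both have period $k$ in $z$. Thus (\ref{orb}) becomes
\begin{align}
\frac{\CE}{\vt^2}=\frac1k\sum_{a,b=1}^{k}(\CC\CK)(z-a\tau+b)\ .\label{CK}
\end{align}
This is an elliptic function whose only pole, at $z=0$, is at most double. It is therefore a linear combination of a constant and
\begin{align}
\Pi(z)=\sum_{n\in\mathbb{Z}}\frac{yq^n}{(1-yq^n)^2}\ .
\end{align}
For $a<k$ the double pole of a summand comes from the terms $n=a$ of the two series, and equals $\chi(a)/(1-y)^2$. The terms $a=k$ can be moved to $a=0$. There the residue of $\CC$ is independent of $b$ while $\sum_b\CK(z+b)=0$, so their double poles cancel. The coefficient of $\Pi$ is thus $r$.

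In the annulus $|q|<|y|<1$ the function $\Pi$ has no $y^0$ term, so the constant is the $y^0$ term of (\ref{CK}). With $y_a=yq^{-a}$, the absolutely convergent expansions in this annulus are
\begin{align}
\CC(z-a\tau)&=\sum_{n,w}\big([n\ge a]-[kw<n]\big)\,y_a^{w+n/k}q^{nw}\ ,\nonumber\\
\CK(z-a\tau)&=\sum_{n',w'}\chi(n')\big([n'\ge a]-[w'<0]\big)\,y_a^{w'-n'/k}q^{n'w'}\ .
\end{align}
The $y^0$ term has $n'=n+k(w+w')$. Trade $(n,w,w',a)$ for the unconstrained integers $j=w+w'$, $s=n+kw'$ and $m=a+kw'$. The power of $q$ is then $js$, and $\chi(n')=\chi(s)$. The remaining sum is
\begin{align}
\sum_{m\in\mathbb{Z}}\big([m\le s]-[kj<s]\big)\big([m\le s+kj]-[m\le0]\big)\ .
\end{align}
It vanishes unless $js>0$. In that case it equals $|s|$ for $|s|<k|j|$ and $-k|j|$ for $|s|>k|j|$. The terms $s=kj$ drop out because $\chi(s)=0$. We conclude that
\begin{align}
\CE=\vt^2\,\big(r\,\Pi+2F\big)\ ,\qquad
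F(q)=\sum_{0<s<kj}\chi(s)\,s\,q^{js}-\sum_{0<kj<s}\chi(s)\,kj\,q^{js}\ .\label{closed}
\end{align}

Let $F_k$ denote this series with $\chi$ replaced by one. The terms with $k|s$ cancel between its two sums, so $F=F_k$ for type A, and $F_1=0$. The series $F_k$ is called ${\cal F}_2^{k,1}$ in \cite{GHKL}. Since $\vt^2\Pi=1+O(z^4)$, we get $(2\pi i)^{-2}\partial_z^2\CE|_{z=0}=4{\cal F}_2^{k,1}$, which is the identity proposed there.

At $z=\frac12$, equations (\ref{Bdef}) and (\ref{closed}) give
\begin{align}
B(q)=64\,\CP(q)^8\,\big(r\,h(q)-2F(q)\big)\ ,\qquad
h(q)=\sum_{n\in\mathbb{Z}}\frac{q^n}{(1+q^n)^2}\ .\label{Bclosed}
\end{align}

\section{Density of Single String States}

\subsection{Behavior near $q=1$}

Put $q=e^{-t}$ and $u=\pi^2/t$, with $t$ in the sector $|{\rm Im}\,t|\le2\,{\rm Re}\,t$. The two terms in (\ref{Bclosed}) nearly cancel at small $t$. What is left is described by
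\begin{align}
\Psi(x)=e^x\sum_{m\ge1}m\,\erfc(m\sqrt x)\ .\label{Psi}
\end{align}
For real $x\to0$ the sum is a Riemann sum and $\Psi\sim1/4x$. For large $x$ one has $\Psi=(\pi x)^{-1/2}(1+O(1/x))$. Hence on the positive axis
\begin{align}
\Psi(x)\asymp\psi(x)\equiv |x|^{-1}+|x|^{-1/2}\ .
\end{align}
The formula $\erfc(m\sqrt x)=2\sqrt{x/\pi}\int_m^\infty e^{-x\xi^2}d\xi$ shows that $|\Psi(x)|\le C\Psi({\rm Re}\,x)$ in a slightly wider sector. By Cauchy's estimate, $\Psi$, $x\Psi'$ and $x^2\Psi''$ are all $O(\psi)$ in ours.

Consider $F_n$ with $n\ge2$, first for real $t$. Summing over $s$ gives
\begin{align}
2F_n=\sum_{j\neq0}g(j)\ ,\qquad
g(\xi)=\frac1{2t}\frac{d}{d\xi}\Big[\big(e^{-nt\xi^2}-1\big)\coth\frac{t\xi}2\Big]\ .
\end{align}
The function $g$ is even, smooth and rapidly decreasing, with $g(0)=-n/t$ and $\int g=-1/t$. The principal value Fourier transform of $\coth(t\xi/2)$ at frequency $m$ is $-\frac{2\pi i}{t}\coth(2um)$. Multiplication by the Gaussian becomes convolution with $\sqrt{x/\pi}\,e^{-xm^2}$, where $x=u/n$. Poisson summation therefore gives
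\begin{align}
\frac{n-1}t-2F_n&=\frac{4\pi^2}{t^2}\sum_{m\ge1}m\Big[\erfc(m\sqrt x)+\frac2{e^{4um}-1}-R_m\Big]\ ,\label{poisson}\\
R_m&=2\sqrt{\frac x\pi}\int_0^\infty\frac{e^{-x(m-\xi)^2}-e^{-x(m+\xi)^2}}{e^{4u\xi}-1}\,d\xi\ .\nonumber
\end{align}
This continues analytically to ${\rm Re}\,t>0$. In appendix A we estimate the $R_m$ and find, for all $n\ge2$ and all $t$ in the sector,
\begin{align}
\frac{n-1}t-2F_n=\frac{4\pi^2}{t^2}e^{-x}\Big[\kappa_n\Psi(x)+O\big(|t|\psi(x)\big)\Big]\ ,\qquad
\kappa_n=\frac\pi{2n}\cot\frac\pi{2n}\ .\label{Fasym}
\end{align}

The other types reduce to this one. A Coxeter element has a rational characteristic polynomial, so $\chi(s)$ depends only on $\gcd(s,k)$. We can thus write $\chi(s)=\sum_{d|k}e_d\,[d|s]$. For type A, $\chi=1-[k|s]$, and for type D, $\chi=1-[2|s]+[\frac k2|s]-[k|s]$. Hence $\sum|e_d|$ is bounded over all types. It follows that
\begin{align}
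F(q)=\sum_{d|k}e_d\,d\,F_{k/d}(q^d)\ ,\qquad r=\sum_{d|k}e_d\Big(\frac kd-1\Big)\ .
\end{align}
Apply (\ref{Fasym}) with $n=k/d$ and $t$ replaced by $dt$. Every term has $x=u/k$. Using $\sum_{l=1}^{n-1}\sin(\pi l/n)=\cot(\pi/2n)$, the coefficients $e_d\kappa_{k/d}/d$ add up to
\begin{align}
\kappa=\frac\pi{2k}\sum_{l=1}^{k-1}\chi(l)\sin\frac{\pi l}k\ \asymp\ 1\ .
\end{align}

Poisson summation also gives, for $|t|\le1$,
\begin{align}
h=\frac1t+\frac{4\pi^2}{t^2}\sum_{m\ge1}\frac m{\sinh2um}\ ,\qquad
\CP=\sqrt{\frac t{4\pi}}\;e^{u/4}\big(1+O(e^{-2u})\big)\ .\label{Pasym}
\end{align}
The terms $r/t$ cancel in (\ref{Bclosed}). The rest of $rh$ is within the error of (\ref{Fasym}), because $k\le|u|\psi(u/k)$. Thus, for $|t|\le1$,
\begin{align}
B(e^{-t})=\frac{\kappa t^2}{\pi^2}\,e^{\pi^2\g/t}\Big[\Psi(u/k)+O\big(|t|\psi(u/k)\big)\Big]\ .\label{Basym}
\end{align}

\subsection{Large level at arbitrary $k$}

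We extract $D(N)$ by Cauchy's formula on the contour $t=t_0(1+i\xi)$, $|\xi|\le\pi/t_0$, with $t_0=\pi\sqrt{\g/N}$. Put $L=\pi\sqrt{\g N}$.

For $|\xi|\ge2$ and small $t_0$ one has $|e^t-1|\ge2t_0$. Since $\log\CP=2\sum_{j\ \rm odd}1/(j(e^{jt}-1))$,
\begin{align}
8\log|\CP|\le\frac{16}{t_0}\Big(\frac12+\frac{\pi^2}8-1\Big)<\frac{12}{t_0}<0.9\,L\ .
\end{align}
Also $|rh-2F|\le Ck/t_0^2$. This part of the contour contributes $O(kNe^{1.9L})$.

For $|\xi|\le2$ we use (\ref{Basym}). The exponent is $Nt+\pi^2\g/t=2L-L\xi^2/(1+i\xi)$. The amplitude $t^2\Psi(u/k)$ and its first two $\xi$-derivatives are bounded by $C$ times its value at $\xi=0$. Laplace's method therefore has relative error $O(1/L)$, uniformly in $k$, and so does the error term of (\ref{Basym}). The result is
\begin{align}
D(N)&=A(N)\,e^{2\pi\sqrt{\g N}}\,\big(1+O(N^{-1/2})\big)\ ,\nonumber\\
A(N)&=\frac\kappa2\,\g^{5/4}\,N^{-7/4}\ \Psi\Big(\frac\pi k\sqrt{N/\g}\Big)\ .\label{single}
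\end{align}
The first part of the contour is negligible for every $k$, since $A(N)\ge ckN^{-9/4}$.

For type A the two limits of the prefactor are
\begin{align}
A(N)\sim\frac{\g^{3/2}}{4\sqrt k}\cot\Big(\frac\pi{2k}\Big)N^{-2}\quad(N\gg k^2)\ ,\qquad
A(N)\sim\frac{k}{2^{5/4}\pi}N^{-9/4}\quad(N\ll k^2)\ .\label{limits}
\end{align}
The crossover occurs at $PW\sim k^2$, which is where the three charges are comparable.

For bounded $N$ we have $16r\le D(N)\le Ck$. Together with (\ref{single}), this shows that for all $N\ge1$ and $k\ge2$
\begin{align}
D(N)\,e^{-2\pi\sqrt{\g N}}\ \asymp\ A(N)\ \asymp\ kN^{-9/4}+\sqrt k\,N^{-2}\ .\label{two}
\end{align}

\section{Density of Multi-String States}

\subsection{The grand canonical ensemble}

Write $v=(p,w)$, $|v|=p+w$ and $Q=(P,W)$. The logarithm of (\ref{Zdef}) is
\begin{align}
\log Z=\sum_{v\neq0}\l_v\ ,\qquad \l_v=\nu(v)e^{-\a p-\b w}\ ,\qquad
\nu(v)=\sum_{j|v,\ j\ \rm odd}\frac1j\,D(pw/j^2)\ .\label{lam}
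\end{align}
On the axes, $16r\le\nu(v)\le16r|v|$. Off the axes, (\ref{two}) shows that $\nu(v)/D(pw)$ is bounded and tends to one as $pw\to\infty$, uniformly in $k$.

Let $n_v$ be independent Poisson variables with means $\l_v$, and let $X=\sum n_vv$. We refer to $n_v$ as the number of strings of charge $v$; the terms $j>1$ in (\ref{lam}) account for quantum statistics. Comparing generating functions gives
\begin{align}
\Omega(P,W)=e^{\a P+\b W}Z(\a,\b)\ \Prob[X=Q]\ .\label{prob}
\end{align}

Let $\CD$ be the convex region $\a,\b>0$, $\a\b\ge\pi^2\g$. In it, $\a p+\b w-2\pi\sqrt{\g pw}\ge(\sqrt{\a p}-\sqrt{\b w})^2$, with equality on the boundary. If $\a,\b$ are bounded, (\ref{two}) therefore implies
\begin{align}
\l_v\le CA(|v|^2)\,e^{-c(\a p-\b w)^2/|v|}\ ,\qquad \sum_{|v|=n}\l_v\le Ck\,n^{-7/2}\ ,\label{tail}
\end{align}
with constants that depend on the bound. So $\log Z$ is finite, strictly convex and twice continuously differentiable on $\CD$, boundary included. Outside $\CD$ it diverges.

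The minimum in (\ref{Sdef}) is thus attained at a unique point $(\a,\b)$, which we use from now on. The condition for a constrained minimum is
\begin{align}
Q=\langle X\rangle+(p_*,w_*)\ ,\qquad \a p_*=\b w_*\ge0\ ,\label{KKT}
\end{align}
where $w_*$ can be nonzero only if $\a\b=\pi^2\g$. The upper bound in (\ref{main}) is immediate from (\ref{prob}). For the lower bound we must show that $\Prob[X=Q]\ge c(PW)^{-3}$.

\subsection{Lower bound for all charges}

By the symmetry between momentum and winding we may assume $\a\le\b$. Define
\begin{align}
\delta=\min(\a,1)\ ,\quad \rho^2=\frac{e^{-\a}}{\delta^{3}}\ ,\quad
\mu=\frac{\pi^2\g}{\a^2}\,[\a\le5]\ ,\quad T(v)=p-\mu w\ .
\end{align}
On the boundary of $\CD$ we have $\a\le\sqrt2\pi<5$ and $\mu=\b/\a\ge1$. Hence $T(Q)=\langle T(X)\rangle$ in all cases.

Split $X=X_0+X_1+X_2$ into the contributions of strings with $w=0$, $w=1$ and $w\ge2$. Let $G=\sum_p\l_{p,0}=8r\log\CP(e^{-\a})$ and $\Lambda=\sum_p\l_{p,1}$. In appendix B we show that
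\begin{gather}
G\asymp ke^{-\a}/\delta\ ,\qquad \sum_pp^j\l_{p,0}\asymp G\delta^{-j}\quad(j\le3)\ ,\label{mom0}\\
\Lambda\le Ck\ ,\qquad\sum_{w\ge1}w^2\l_v\le C\Lambda\ ,\qquad\sum_{w\ge1}T(v)^2\l_v\le C\Lambda\rho^2\ ,\label{mom1}
\end{gather}
and that $\Lambda\asymp ke^{-\b}$ if $\a>5$. In particular, the momentum of $X_0$ has mean $\bar n\asymp G/\delta$ and variance $\sigma^2\asymp k\rho^2$. We also show there that for each $M$ there are $G_0\ge1$ and $c_M>0$ such that
\begin{align}
\Prob[X_0=(n,0)]\ge c_M/\sigma\qquad\text{if } G\ge G_0,\ \ n\in\mathbb{Z},\ \ |n-\bar n|\le M\sigma\ .\label{llt}
\end{align}

Assume first that $G\ge G_0$, for an absolute $M$ fixed below. We reach the charge $Q$ in three steps.

\paragraph{The long string.} If $w_*=0$, set $Q'=Q$. Otherwise let $w_0=\lceil w_*\rceil$, $p_0=\lfloor\mu w_0\rfloor$, $v_0=(p_0,w_0)$ and $Q'=Q-v_0$. Since $(\sqrt{\a p_0}-\sqrt{\b w_0})^2\le|\a p_0-\b w_0|\le5$, equation (\ref{two}) gives $\l_{v_0}\ge c(p_0w_0)^{-2}$. Differentiating the generating function of $X$ gives $W\Prob[X=Q]=\sum_vw\l_v\Prob[X=Q-v]$. Keeping the term $v_0$,
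\begin{align}
\Prob[X=Q]\ge c\,(PW)^{-2}\,\Prob[X=Q']\ .\label{step1}
\end{align}
Here we used that $p_0\le P$ and $w_0\le W$ whenever the right side is nonzero. In both cases $Q'=(P',W')$ satisfies
\begin{align}
W'=\lfloor\langle w(X)\rangle\rfloor\ ,\qquad |T(Q')-\langle T(X)\rangle|\le1\ .
\end{align}

\paragraph{The winding.} Let $N_1$ be the number of strings with $w=1$. It is Poisson with mean $\Lambda\le W$. We claim that, with probability at least $c/\sqrt W$,
\begin{align}
N_1+w(X_2)=W'\ ,\quad|N_1-\Lambda|\le C\sqrt\Lambda\ ,\quad
|T(X_2)-\langle T(X_2)\rangle|\le C\sqrt\Lambda\,\rho\ .\label{event}
\end{align}

Suppose $\Lambda$ exceeds a large constant $\Lambda_0$. By (\ref{mom1}) and Chebyshev's inequality, with probability at least $\frac12$ the last condition holds and $w(X_2)$ is within $C\sqrt\Lambda$ of its mean. The required value of $N_1$ is then within $C\sqrt\Lambda$ of $\Lambda$. By Stirling's formula it has probability at least $c/\sqrt\Lambda$.

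If $\Lambda\le\Lambda_0$, take $X_2=0$ and $N_1=W'$. Since $W'\le C\Lambda$, either $W'=0$, or $W'$ is bounded and $\Lambda\ge c$. So this event has probability at least $c$. It implies (\ref{event}), because $|\langle T(X_2)\rangle|\le C\Lambda\rho$ by the Cauchy--Schwarz inequality. This proves the claim.

Given $N_1$, the variable $T(X_1)$ is a sum of $N_1\le C\Lambda$ independent, identically distributed terms with second moment at most $C\rho^2$. Applying Chebyshev's inequality again, we find that with probability at least $c/\sqrt W$
\begin{align}
w(X_1+X_2)=W'\ ,\qquad|T(X_1+X_2)-\langle T(X_1+X_2)\rangle|\le C\sqrt\Lambda\,\rho\le C\sigma\ .
\end{align}

\paragraph{The momentum.} On this event, $X=Q'$ holds if $X_0=(n,0)$ for the integer $n=T(Q')-T(X_1+X_2)$. It satisfies $|n-\bar n|\le1+C\sigma\le M\sigma$, which fixes $M$; note that $\sigma^2\ge G\ge1$. Now (\ref{llt}) and $\sigma\le C\bar n\le CP$ give $\Prob[X=Q']\ge c/(P\sqrt W)$. With (\ref{step1}), this is the desired bound.

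\medskip
It remains to treat $G<G_0$. If $\a>5$, then $w_*=0$. Equations (\ref{mom0}), (\ref{mom1}) give $P\le C\l_{1,0}\le C$, $W\le C\l_{0,1}\le C$ and $\log Z\le C$. Then $\Prob[X=Q]\ge\l_{1,0}^P\l_{0,1}^W/(P!\,W!\,Z)\ge c$.

If $\a\le5$, then $k$ and $1/\a$ are bounded, and so are $Z$ and $\langle X\rangle$. We use $\Prob[X=Q]\ge\l_Q/Z$. When $w_*=0$, the charge $Q$ is bounded, and so is $\b$ because $1\le W\le C\Lambda\le Ce^{-\b}$. Hence $\l_Q\ge c$. When $w_*>0$, we have $\b=\pi^2\g/\a$, and (\ref{KKT}) shows that $|\a P-\b W|\le C$. Hence $\l_Q\ge c(PW)^{-2}$. This completes the proof of (\ref{main}) for all ADE types.

\subsection{The prefactor}

More can be said when $P,W\to\infty$ with $P/W$, $W/P$ and $k/W$ bounded. In this subsection constants may depend on these bounds. Since $\a P+\b W\le\CS\le C(P+W+k)$, the point $(\a,\b)$ stays bounded and (\ref{tail}) applies. In particular $\sum|v|^{9/4}\l_v\le Ck$. Also $\l_{1,0},\l_{0,1}\ge ck$, so the covariance matrix $\Sigma=\sum vv^T\l_v$ has eigenvalues $\asymp k$. If $k\to\infty$, then $X$ obeys the central limit theorem by Lyapunov's criterion.

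Suppose $w_*=0$. Then $W\le Ck$, so $k\to\infty$. The strings $(1,0)$ and $(0,1)$ alone give $|\langle e^{i\theta\cdot X}\rangle|\le e^{-ck|\theta|^2}$ on $[-\pi,\pi]^2$. Dominated convergence in the Fourier integral for $\Prob[X=\langle X\rangle]$ yields
\begin{align}
\Omega(P,W)\sim\frac{e^{\CS}}{2\pi\sqrt{\det\Sigma}}\ .\label{gas}
\end{align}

Suppose instead that $w_*\ge cW$. Call $v$ long if $|v|>w_*/20$, and let $X'$ be the total charge of the other strings. Put $A_*=A(p_*w_*)\ge cw_*^{-4}$. By (\ref{tail}), each long $v$ has $\l_v\le CA_*$. The expected number $\epsilon$ of long strings tends to zero, and so does their expected charge. We divide the event $X=Q$ according to the number of long strings.

With no long string, $|X'|$ must exceed its mean by at least $w_*$. For $\theta=6\log w_*/w_*$, the exponential Markov inequality bounds the probability of this by
\begin{align}
\exp\Big(-\theta w_*+\theta^2e^{\theta w_*/20}\sum|v|^2\l_v\Big)\le Cw_*^{-6}=o(A_*)\ .
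\end{align}
With $j\ge2$ long strings, the charge of the last one is fixed by all the others. The probability is at most $CA_*\epsilon^{j-1}/j!$, and the sum over $j$ is $o(A_*)$.

One long string contributes $e^{-\epsilon}\langle\l_{Q-X'}\,[Q-X'\text{ is long}]\rangle$. The quantity being averaged is at most $CA_*$. Moreover $Q-X'=(p_*,w_*)-(\Delta p,\Delta w)$, where the fluctuation $(\Delta p,\Delta w)=X'-\langle X\rangle$ is of order $\sqrt k$. By (\ref{single}),
\begin{align}
\frac{\l_{Q-X'}}{A_*}-\exp\Big(-\frac{(\a\Delta p-\b\Delta w)^2}{4\b w_*}\Big)\to0
\end{align}
in probability. Along subsequences with $k\to\infty$ the average is Gaussian. Along those with $k$ bounded the exponent tends to zero. In both cases
\begin{align}
\Omega(P,W)\sim\frac{A(p_*w_*)\ e^{\CS}}{\sqrt{1+V/(2\b w_*)}}\ ,\qquad V=\sum_v(\a p-\b w)^2\l_v\ .\label{cond}
\end{align}
Thus $(p_*,w_*)$ is the charge of a single long string.

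At fixed $k$ the mean $\langle X\rangle$ is bounded, so we are in the second case and $\a P-\b W=O(1)$. Equation (\ref{cond}) reduces to
\begin{align}
\Omega(P,W)\sim Z\Big(\pi\sqrt{\g W/P},\,\pi\sqrt{\g P/W}\Big)\ \frac{\kappa\sqrt k\,\g^{3/2}}{2\pi\,(PW)^2}\ e^{2\pi\sqrt{\g PW}}\ .\label{fixedk}
\end{align}
This is the precise form of (\ref{Sstr}) in the regime where it was first obtained.

\section{Phases of the String Gas}

\subsection{Large momentum}

Take $P\ge\max(k,W)$. By (\ref{Pasym}) and the series for $\log\CP$, for all $\a>0$
\begin{align}
0\le\frac{2\pi^2r}\a-G\le Ck\log(2+1/\a)\ .
\end{align}
For an upper bound on $\CS$, use the trial point $\a=\pi\sqrt{(\g W+2r)/P}\le2\pi$, $\b=\pi^2\g/\a$. There $\log Z\le G+Ck$. This follows from (\ref{mom1}) if $\a\le\b$, and from (\ref{tail}) otherwise.

For a lower bound, note that at the true minimum $\CS\ge\a P+\pi^2\g W/\a+G$. Also $\bar n\le P$ forces $1/\a\le C\sqrt{P/k}$. Since $\log P\le Ck\log(2P/k)$, equation (\ref{main}) gives
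\begin{align}
\log\Omega=2\pi\sqrt{(\g W+2r)P}+O\big(k\log(2P/k)\big)\ .\label{cardy}
\end{align}
The leading term is what one gets by adding the central charge $12r$ of the massless fivebrane fields to the effective central charge $6\g W$ of the wound string.

We can now decide when (\ref{Sstr}) is valid. Consider any sequence of charges with $W\le P\to\infty$. If $W/k\to\infty$, then (\ref{cardy}) gives $\log\Omega\sim S_{\rm string}$.

If not, then $W\le Mk$ on a subsequence, for some $M$. When the minimum has $\a>10$, we get $\CS\ge10\sqrt{PW}>1.1\,S_{\rm string}$. When $\a\le10$, we have $G\ge cW/(M\a)$, and hence $\CS\ge2\sqrt{(\pi^2\g+c/M)PW}$. The logarithmic error in (\ref{main}) is negligible in both cases. Therefore
\begin{align}
\log\Omega\sim S_{\rm string}\quad\text{if and only if}\quad\min(P,W)/k\to\infty\ .
\end{align}

\subsection{Large $k$ limit}

Now let $k\to\infty$ with $\hat P=P/r$ and $\hat W=W/r$ in a compact subset of $(0,\infty)$. Constants may depend on this subset. By (\ref{Bclosed}), $D(N)/r$ tends to $d(N)$, where
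\begin{align}
\sum_Nd(N)q^N=64\,\CP^8h=16+384\,q+\cdots\ .
\end{align}
From (\ref{two}), $d(N)\asymp N^{-9/4}e^{2\pi\sqrt{2N}}$. Define
\begin{align}
f(\a,\b)&=\frac12\sum_{v\neq0}d(pw)\log\coth\frac{\a p+\b w}2\ ,\nonumber\\
s(\hat P,\hat W)&=\min_{\a,\b>0,\ \a\b\ge2\pi^2}\big[\a\hat P+\b\hat W+f(\a,\b)\big]\ .\label{sdef}
\end{align}

To compare $\CS$ with $rs$, note that the $N$-th coefficient of $F$ is at most $2\sigma_1(N)$ in modulus, where $\sigma_1$ is the divisor sum. That of $q\partial_q\log\CP^8$ is at least $8\sigma_1(N)$. Hence $|D(N)-rd(N)|$ is at most $CN$ times the $N$-th coefficient of $\CP^8$. The latter is $O(N^{-11/4}e^{2\pi\sqrt{2N}})$, by the contour argument of section 4.2. So
\begin{align}
|D(N)-r\,d(N)|\le C\sqrt N\,d(N)\ .
\end{align}

Rescaling $(\a,\b)$ by $\zeta=\sqrt{\g/2}=1+O(1/k)$ maps the region in (\ref{sdef}) onto $\CD$. Compare $\log Z(\zeta\a,\zeta\b)$ with $rf(\a,\b)$ term by term, in the form (\ref{lam}). Terms with $|v|\le k$ agree up to a factor $1+O(|v|/k)$, which by (\ref{tail}) gives a total error $O(1)$. Terms with $|v|>k$ add up to $O(k^{-3/2})$. Both minima lie in a bounded set, so $\CS=rs+O(1)$ and
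\begin{align}
\log\Omega=r\,s(\hat P,\hat W)+O(\log k)\ .\label{scaling}
\end{align}
Since $f>0$, we have $s>2\pi(2\hat P\hat W)^{1/2}$ everywhere. The single string formula thus fails at leading order throughout this regime.

The function $s$ has two phases, separated by the curve
\begin{align}
(\hat P,\hat W)=-\nabla f(\a,\b)\ ,\qquad\a\b=2\pi^2\ .\label{crit}
\end{align}
In the gas phase the minimum in (\ref{sdef}) is interior, and the Hessian of $s$ is $-(\nabla^2f)^{-1}$. It has a nondegenerate limit on the curve, because the second moments in (\ref{tail}) converge. The long string phase is swept out by the rays that leave (\ref{crit}) in the direction $(\b,\a)$. The minimum does not move along a ray, so $s$ is linear on it.

The gradient $\nabla s=(\a,\b)$ is continuous, since the minimum is unique. The second derivative in the ray direction jumps from a negative value to zero. The transition is therefore of second order. For example, on the diagonal beyond the transition,
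\begin{align}
\log\Omega(P,P)=2\sqrt2\,\pi P+r\,f(\sqrt2\pi,\sqrt2\pi)+O(\log k)\ .
\end{align}

The minimum at finite $k$, and with it $\langle X\rangle/r$, converges to its counterpart for (\ref{sdef}). So (\ref{gas}) and (\ref{cond}) apply in the interiors of the two phases. The correction in (\ref{scaling}) is then $-\log k+O(1)$ in the gas phase and $-\frac72\log k+O(1)$ in the long string phase.

\section{Black Holes versus the String Gas}

We return to type A and take $W\le P$. For $P\ge k$, equation (\ref{cardy}) implies
\begin{align}
\log\Omega\le S_{\rm string}+C\sqrt{kP}\ .
\end{align}
For $P<k$ the trial point $\a=\b=6+\log(k/P)$ gives $\CS\le CP\log(2k/P)$, so the same inequality holds. In the other direction, $\Omega\ge D(PW)$ and (\ref{two}) give $\log\Omega\ge S_{\rm string}-C\log(2P)$. Dividing by (\ref{SBH}) proves (\ref{ratio}).

For $k\ge2$ we have $\sqrt{2k-1}/k\le\sqrt3/2$. Once $P$ and $W$ exceed an absolute constant, the entropy of the whole perturbative Fock space is therefore below $0.9\,S_{\rm BH}$, whatever the value of $k$. Neither extra strings nor a large number of fivebranes can remove the disagreement found in \cite{GHKL}.

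A lower bound on $W$ is needed here. At fixed $k,W$ and $P\to\infty$, the leading term of (\ref{cardy}) exceeds (\ref{SBH}) exactly when
\begin{align}
W<\frac{2k}{k-1}\ .
\end{align}
This happens for $W=1,2$ and any $k$, and for $W=3$, $k=2$. For such small $W$ the classical formula (\ref{SBH}) need not count all states of the coincident fivebranes, so we draw no conclusion about which vacuum has more.

\section{Discussion}

We have determined the entropy of perturbative BPS states in DSLST, up to a logarithm, for all values of the three charges. The single long string of \cite{GHKL} accounts for it when both $P$ and $W$ are much larger than $k$. For comparable charges, the $O(k)$ species of short strings carry a finite share of the charge and entropy. On one side of the curve (\ref{crit}) they carry all of it.

Like the count of \cite{GHKL}, ours is an unsigned count at zero string coupling. It is not a spacetime index, and we have not shown that the states remain BPS when interactions are turned on. We worked at the solvable point (\ref{bg}). The results extend to other fivebrane positions to the extent that the single string spectrum is independent of them, as argued in \cite{GHKL}.

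Backgrounds in which the fivebranes are permuted around the circle, such as those of \cite{MZ}, have other worldsheet descriptions and are not included. The argument of section 5.2 uses only $D(0)\asymp k$ and the bounds (\ref{two}). It may be adaptable to those backgrounds once their single string spectra are known with similar uniformity.

\appendix

\section{Estimate of the Poisson Sum}

We prove (\ref{Fasym}). For $|t|\ge1$ the left side and the main term are $O(n)$, while the error term is of order $n$, so there is nothing to show. Let $|t|\le1$, and put $u_0={\rm Re}\,u\asymp|u|$ and $x_0={\rm Re}\,x=u_0/n$. The error we may allow in the sum (\ref{poisson}) is $O(e^{-x_0}\psi(x)/u_0)$. Its middle terms add up to $O(e^{-4u_0})$ and can be dropped.

The numerator in $R_m$ is at most $4|x|m\xi\,e^{-x_0(m-\xi)^2}$ in modulus, and $u_0\xi/|e^{4u\xi}-1|\le Ce^{-3u_0\xi}$. For $\xi\ge0$ we have $(m-\xi)^2+2n\xi\ge m\min(m,n)$. Hence
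\begin{align}
|R_m|\le C\,\frac{m\,x_0^{3/2}}{u_0^2}\big(e^{-x_0m^2}+e^{-u_0m}\big)\ ,\qquad
\sum_{m\ge2}m|R_m|\le\frac{C\,e^{-2x_0}}{u_0^2}\ ,
\end{align}
which is also within the allowed error.

For $m=1$,
\begin{align}
R_1=4\sqrt{\frac x\pi}\,e^{-x}\int_0^\infty e^{-x\xi^2}\frac{\sinh2x\xi}{e^{4u\xi}-1}\,d\xi
=e^{-x}\Big[\frac{1-\kappa_n}{\sqrt{\pi x}}+O\big(x_0^{5/2}u_0^{-4}\big)\Big]\ .
\end{align}
Here we used $|e^{-x\xi^2}-1|\le|x|\xi^2$, and the integral $\int_0^\infty\frac{\sinh av}{e^v-1}dv=\frac1{2a}-\frac\pi2\cot\pi a$ with $a=1/2n$. The error is allowed because $x_0\le u_0$.

The sum thus equals $e^{-x}[\Psi-(1-\kappa_n)(\pi x)^{-1/2}]$ up to an allowed error. Finally, $1-\kappa_n=O(1/n)$ and $\Psi-(\pi x)^{-1/2}=O(\psi/|x|)$. The bracket is therefore $\kappa_n\Psi+O(\psi/|u|)$, as claimed.

\section{Fluctuations of the Gas}

\subsection{Unwound strings}

By (\ref{lam}),
\begin{align}
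\sum_pp^j\l_{p,0}=16r\sum_{m\ \rm odd}m^{j-1}\sum_{n\ge1}n^je^{-\a mn}\ .
\end{align}
For $\a\le1$ the inner sum is at most $C(\a m)^{-j-1}$, and for $\a\ge1$ it is at most $Ce^{-\a m}$. The term $m=1$ gives matching lower bounds. This proves (\ref{mom0}) for all $\a>0$.

Let $\varphi(\theta)$ be the characteristic function of the centered momentum of $X_0$. By (\ref{mom0}), $\log\varphi(\theta/\sigma)=-\theta^2/2+O(|\theta|^3G^{-1/2})$. Since $\l_{p,0}\ge16re^{-\a p}$, for $|\theta|\le\pi$
\begin{align}
-\log|\varphi(\theta)|\ge\frac{16r\,e^{-\a}(1+e^{-\a})(1-\cos\theta)}{(1-e^{-\a})\,|1-e^{-\a+i\theta}|^2}
\ge c\,\sigma^2\min(\theta^2,\delta^2)\ .
\end{align}
Consider the Fourier integral for $\sigma\Prob[X_0=(n,0)]$ as $G\to\infty$. The range $|\theta|>\delta$ contributes at most $C\sigma e^{-cG}\le CG^{3/2}e^{-cG}$. Dominated convergence applies to the rest, and gives
\begin{align}
\sigma\,\Prob[X_0=(n,0)]=\frac1{\sqrt{2\pi}}\,e^{-(n-\bar n)^2/2\sigma^2}+o(1)
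\end{align}
uniformly in $n$, $k$ and $\a$. This implies (\ref{llt}).

\subsection{Wound strings}

We prove (\ref{mom1}) at any point of $\CD$ with $\a\le\b$.

Suppose $\a>5$. Since $2\pi\sqrt{\g pw}\le4.5\,|v|$, we have $\l_v\le Ck|v|\,e^{-(\a-4.5)p-(\b-4.5)w}$. Each sum is then bounded by a constant times its lowest term. This gives $\sum w^2\l_v\le Cke^{-\b}$ and $\sum_{w\ge1}p^2\l_v\le Cke^{-\a-\b}$. Also $\Lambda\ge\l_{0,1}=16re^{-\b}$, so $\Lambda\asymp ke^{-\b}$ and (\ref{mom1}) follows.

Suppose $\a\le5$, and put $b=\b-\a\mu\ge0$. Now $\mu\asymp\a^{-2}$ and $\rho^2\asymp\mu/\a$. For $p,w\ge1$, equation (\ref{two}) reads
\begin{align}
\l_{p,w}\asymp A(pw)\,e^{-\a(\sqrt p-\sqrt{\mu w})^2}\,e^{-bw}\ .
\end{align}
For $p\ge\mu w/4$ we have $A(pw)\le CA(\mu w^2)$. The first exponent is at least $\a T(v)^2/(9\mu w)$ for $p\le4\mu w$, and at least $\a p/4$ for larger $p$. For $p<\mu w/4$, including $p=0$, there is a factor $e^{-\a\mu w/4}\le e^{-cw/\a}$, which absorbs every power of $w$ and $1/\a$. Hence for $j=0,2$
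\begin{align}
\sum_{p\ge0}|T(v)|^j\l_{p,w}\le C\,A(\mu w^2)\,(\sqrt w\,\rho)^{j+1}e^{-bw}\ .
\end{align}
The terms with $w=1$ and $\mu\le p\le\mu+1+\rho$ give the matching lower bound, so $\Lambda\asymp A(\mu)\rho e^{-b}$. In particular $\Lambda\le Ck\a^{5/2}$. Since $A(\mu w^2)\le Cw^{-4}A(\mu)$,
\begin{align}
\sum_{p\ge0}|T(v)|^j\l_{p,w}\le C\Lambda\rho^j\,w^{(j-7)/2}\ .
\end{align}
Summing over $w$ gives (\ref{mom1}).

\end{document}
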